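\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bnk}{\binom{[n]}{k}}
\newcommand{\ept}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ext}{\mathfrak{E}}
\DeclareMathOperator{\mat}{mat}

\title{Typical structure in the Erd\H{o}s matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Das, Liu, Sharifzadeh and Tran proved that when $n\ge 2sk+38s^4$, almost every $k$-uniform family on $[n]$ with no matching of size $s$ has a cover of size $s-1$. We determine the typical structure all the way down to the trivial bound $n\ge sk$, for $3\le s\le n^c$, with the exception of at most two values of $n$ for each pair $(k,s)$. Below these values almost all such families are supported on $sk-1$ points, and above them almost all have a cover of size $s-1$. We obtain asymptotic formulae for the number of families, together with an analogue of the Erd\H{o}s Matching Conjecture for sparse random hypergraphs. The main new ingredient is a way of combining hypergraph containers with shifting, which turns the recently proved extremal theorem into a counting theorem.
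\end{abstract}

\maketitle

\section{Introduction}

Once the largest families with a given property are known, it is natural to ask whether their subfamilies account for almost all families with that property. For intersecting subfamilies of $\bnk$, where the largest examples are the stars, this question has now been answered in full. Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} showed that almost every intersecting family lies in a star when $n\ge(3+o(1))k$. The bound was lowered to $(2+o(1))k$ by Balogh, Das, Liu, Sharifzadeh and Tran~\cite{BDLST} and by Frankl and Kupavskii~\cite{FK}, to $2k+100\ln k$ by Balogh, Garcia, Li and Wagner~\cite{BGLW}, and to $2k+3$ by Yang~\cite{Yang}. Finally, Li~\cite{Li} proved the statement for $n=2k+2$, and counted the families for $n=2k+1$, where it fails.

This paper concerns the same question for larger matchings. Call a family \emph{$s$-free} if it has no $s$ pairwise disjoint members. There are two basic examples in $\bnk$. A \emph{cover} consists of all $k$-sets meeting a fixed $(s-1)$-set, and a \emph{clique} consists of all $k$-subsets of a fixed $(sk-1)$-set. Their sizes are
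\[
\alpha(n)=\binom nk-\binom{n-s+1}{k}\qquad\text{and}\qquad\omega=\binom{sk-1}{k}.
\]
Throughout, $N=\binom nk$ and $M=\max\{\alpha(n),\omega\}$. The Erd\H{o}s Matching Conjecture~\cite{Erdos} of 1965 asserts that for $n\ge sk$ no $s$-free family has more than $M$ members. Frankl~\cite{Frankl} proved this for $n\ge(2s-1)k-s+1$, and Chi, Sun and Wang~\cite{CSW} for fixed $k$ and large $s$. Very recently, Iarovikova, Koshelev, Kupavskii, Noskov, Shubin, Sokolov, Terekhov and Tian~\cite{EMC} settled all but finitely many cases, as did Ling~\cite{Ling}.

\begin{theorem}[{\cite[Theorem 1]{EMC}}]\label{thm:emc}
There is an absolute constant $n_0$ such that if $n\ge\max\{n_0,sk\}$, then every $s$-free subfamily of $\bnk$ has at most $M$ members.
\end{theorem}

The typical structure of $s$-free families was determined in~\cite{BDLST} for a slightly smaller range than Frankl's.

\begin{theorem}[Balogh, Das, Liu, Sharifzadeh and Tran]\label{thm:old}
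If $k\ge3$, $s\ge2$ and $n\ge 2sk+38s^4$, then $\bnk$ has $\left(\binom n{s-1}+o(1)\right)2^{\alpha(n)}$ subfamilies that are $s$-free.
\end{theorem}

Its proof rests on the fact that there are at most $N^{\binom{sk}{k}}$ maximal $s$-free families. The two constructions compete only when $n=sk+O(s)$, and there this bound exceeds $2^N$, the number of all families. A different method is therefore needed to reach the transition, or any part of the range in which cliques are extremal.

For $s,k\ge3$ we have $\alpha(sk)<\omega$, and $\alpha$ is strictly increasing. Let $n_*=n_*(k,s)$ be the largest $n$ with $\alpha(n)\le\omega$. We say that $n$ is \emph{critical} if $n\in\{n_*,n_*+1\}$ and $n\ne sk$. For non-critical $n\ge sk$, the \emph{extremal} families are the cliques if $n\le n_*$ and the covers otherwise. Their number is
\[
T=\binom{n}{sk-1}\quad\text{if }n\le n_*,\qquad\qquad T=\binom n{s-1}\quad\text{if }n>n_*.
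\]
Our main result gives the typical structure at every non-critical $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for $k\ge3$, $3\le s\le n^c$ and $n\ge sk$. If $n$ is not critical, then the number of $s$-free subfamilies of $\bnk$ is
\[
(T+o(1))\,2^M,
\]
and almost all of them are contained in an extremal family. If $n$ is critical, then their number is $2^{(1+o(1))M}$. The terms $o(1)$ tend to $0$ as $n\to\infty$, uniformly in $k$ and $s$.
\end{theorem}

The endpoint $n=sk$ is never critical, and there the theorem takes a particularly simple form.

\begin{cor}\label{cor:pm}
If $n=sk$ and $3\le s\le n^c$, then there are $(n+o(1))2^{\binom{n-1}{k}}$ $k$-uniform hypergraphs on $[n]$ without a perfect matching, and almost all of them have an isolated vertex.
\end{cor}

The assumption $s\ge3$ is essential here: for $s=2$ there are $3^{N/2}$ such hypergraphs, of which at most $n2^{N/2}$ have an isolated vertex.

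We deduce Theorem~\ref{thm:main} from a result on random hypergraphs, which holds far below density $1/2$. Let $\mc H_p$ contain each member of $\bnk$ independently with probability $p$.

\begin{theorem}\label{thm:random}
There is an absolute constant $c_0>0$ such that the following holds. Suppose that $s\ge3$, $k\ge n^{1-c_0}$, $n\ge sk$ is not critical, and $\exp(-n^{1/11})\le p\le1/2$. Then
\begin{enumerate}
\item[(a)] $\mc H_p$ is $s$-free with probability $(T+o(1))(1-p)^{N-M}$, and
\item[(b)] with probability $1-o(1)$, every largest $s$-free subfamily of $\mc H_p$ is contained in an extremal family.
\end{enumerate}
\end{theorem}

The proof uses the hard-core containers of Campos and Samotij~\cite{CS}. We show that the property defining these containers is preserved by shifting, and that a shifted container becomes $s$-free after $o(N/n)$ sets are deleted. This error is so small that only a weak form of stability is required, and that form follows from Theorem~\ref{thm:emc} applied at nearby values of $n$. We then undo the shifts one at a time, correcting the error after each step.

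\medskip
\noindent\textbf{Remark:} We do not determine the typical structure at the critical values. They are excluded in a single step, Proposition~\ref{prop:stable}, and Theorem~\ref{thm:technical} reduces them to a purely extremal statement. The proof of Corollary~\ref{cor:pm} does not use Theorem~\ref{thm:emc}.

\medskip
\noindent\textbf{Outline and notation.} Section~\ref{sec:containers} constructs the containers and proves a removal lemma for them. In Section~\ref{sec:stability} we show that large containers are close to extremal families. The theorems are proved in Section~\ref{sec:typical}, and Section~\ref{sec:concluding} discusses what remains open.

For a family $\mc C$, we write $\mc C_\lam$ for the random subfamily keeping each member independently with probability $\lam$, $\partial\mc C$ for the lower shadow, and $\mat(\mc C)$ for the number of matchings of size $s$ in $\mc C$.

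Except when deducing Theorem~\ref{thm:main}, we assume that $s\ge3$, $n\ge sk$ and $k\ge n^{1-c_0}$, where $c_0$ is a sufficiently small absolute constant and $n$ is sufficiently large. We set
\[
r=n/k,\qquad \de=\exp(-n^{1/10}),\qquad \lam=\de^2,
\]
so that $3\le s\le r\le n^{c_0}$. Note that $N\ge2^k$ exceeds every fixed power of $1/\de$. We write $a\lesssim b$ if $a\le r^Kb$ for an absolute constant $K$. Only finitely many such constants occur, and $c_0$ is chosen after them. Hence the factors hidden by $\lesssim$ may be assumed smaller than any prescribed positive power of $n$.

\section{Containers and shifting}\label{sec:containers}

Our containers will be nearly $s$-free in the following sense.

\begin{defn}
A family $\mc C\subseteq\bnk$ is \emph{thin} if $\pr(\mc C_\lam\text{ is $s$-free})\ge\exp(-2\de\lam N)$.
\end{defn}

\subsection{Thin containers}

The next lemma is a special case of the hard-core container lemma of Campos and Samotij~\cite{CS}. We include its short proof.

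\begin{lemma}\label{lem:containers}
There is a collection of at most $\exp(\de^{3/4}N)$ thin families, called containers, such that every $s$-free subfamily of $\bnk$ lies in one of them.
\end{lemma}

\begin{proof}
For disjoint families $\mc S$ and $\mc R$, let $\pi(\mc S,\mc R)$ be the probability that $\mc S\cup\mc R_\lam$ is $s$-free. Given an $s$-free family $\mc F$, start with $\mc S=\emptyset$ and $\mc R=\bnk$. As long as some $A\in\mc R$ satisfies
\[
\pi(\mc S\cup\{A\},\mc R\setminus\{A\})<(1-\de)\,\pi(\mc S,\mc R),
\]
take the first such $A$ in a fixed order, delete it from $\mc R$, and add it to $\mc S$ if $A\in\mc F$. At all times $\mc S\subseteq\mc F\subseteq\mc S\cup\mc R$. The container of $\mc F$ is the final family $\mc S\cup\mc R$. It is determined by the final $\mc S$, from which the process can be replayed.

Consider $\Psi=\pi(\mc S,\mc R)(1-\lam)^{-|\mc R\setminus\mc F|}$. We always have $\Psi\ge1$, since $\mc S\cup\mc R_\lam$ is $s$-free whenever $\mc R_\lam\subseteq\mc F$. Initially $\Psi\le(1-\lam)^{-N}\le e^{2\lam N}$. A step with $A\in\mc F$ multiplies $\Psi$ by less than $1-\de$. A step with $A\notin\mc F$ does not increase $\Psi$, because $\pi(\mc S,\mc R)\ge(1-\lam)\pi(\mc S,\mc R\setminus\{A\})$. Thus $|\mc S|\le2\lam N/\de=2\de N$, and the number of containers is at most $(e/(2\de))^{2\de N}\le\exp(\de^{3/4}N)$.

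It remains to check thinness. At the end of the process, let $\mc J$ be distributed as $\mc R_\lam$ conditioned on $\mc S\cup\mc R_\lam$ being $s$-free. Reveal $\mc J$ one set at a time, and let $x_A$ be the probability that $A\in\mc J$ given the earlier outcomes. We have conditioned on a decreasing event, so $0\le x_A\le\lam$. The stopping rule gives $\ept x_A\ge(1-\de)\lam$.

Let $d(x)=x\ln\frac x\lam+(1-x)\ln\frac{1-x}{1-\lam}$. By convexity, $d(x)\le(1-x/\lam)d(0)\le2(\lam-x)$ on $[0,\lam]$. The relative entropy of $\mc J$ with respect to $\mc R_\lam$ is $-\ln\pi(\mc S,\mc R)$, so the chain rule gives
\[
-\ln\pi(\mc S,\mc R)=\sum_{A\in\mc R}\ept\,d(x_A)\le2\de\lam N.
\]
Since $(\mc S\cup\mc R)_\lam$ is $s$-free with probability at least $\pi(\mc S,\mc R)$, the container is thin.
\end{proof}

\subsection{Shifting a container}

We abbreviate $B\cup\{i\}$ to $B+i$. For $i<j$, the \emph{shift} $S_{ij}(\mc C)$ is obtained from $\mc C$ by replacing $B+j$ with $B+i$ whenever $B\subseteq[n]\setminus\{i,j\}$, $B+j\in\mc C$ and $B+i\notin\mc C$. A family is \emph{shifted} if it is fixed by all shifts. It is standard that shifts preserve size and $s$-freeness, and that every family becomes shifted after a suitable finite sequence of shifts.

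The proof below uses a component-swapping argument, as in Russell's work on intersecting subfamilies~\cite{Russell} and Zhao's on independent sets~\cite{Zhao}.

\begin{lemma}\label{lem:shift}
If $\mc C$ is thin, then so is $S_{ij}(\mc C)$.
\end{lemma}

\begin{proof}
It suffices to find a size-preserving injection from the $s$-free subfamilies of $\mc C$ to those of $S_{ij}(\mc C)$. Describe a family $\mc F$ by the subfamily $\mc F_0$ of its members containing both or neither of $i$ and $j$, together with
\[
\mc P_i=\{B:B+i\in\mc F\}\quad\text{and}\quad\mc P_j=\{B:B+j\in\mc F\},
\]
where $B$ ranges over the $(k-1)$-subsets of $[n]\setminus\{i,j\}$. Define a graph $\Gamma$ on $\mc P_i\cup\mc P_j$ by joining disjoint sets $B,B'$ if $\mc F_0$ has a matching of size $s-2$ avoiding $B\cup B'\cup\{i,j\}$. Then $\mc F$ is $s$-free if and only if
\begin{enumerate}
\item[(i)] $\mc F_0$ is $s$-free,
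\item[(ii)] for no $B\in\mc P_i\cup\mc P_j$ does $\mc F_0$ have a matching of size $s-1$ avoiding $B\cup\{i,j\}$, and
\item[(iii)] no edge of $\Gamma$ joins a member of $\mc P_i$ to a member of $\mc P_j$.
\end{enumerate}
Condition (iii) says that each component of $\Gamma$ lies in $\mc P_i\setminus\mc P_j$, lies in $\mc P_j\setminus\mc P_i$, or is a single vertex of $\mc P_i\cap\mc P_j$.

Now let $\mc F\subseteq\mc C$ be $s$-free, and put $\mc D=\{B:B+j\in\mc C,\ B+i\notin\mc C\}$. Every component meeting $\mc D$ lies in $\mc P_j\setminus\mc P_i$. Move all these components from $\mc P_j$ to $\mc P_i$. The resulting family has the same size, is contained in $S_{ij}(\mc C)$, and still satisfies (i)--(iii). The graph $\Gamma$ is unchanged, so $\mc F$ is recovered by moving back the components that meet $\mc D$.
\end{proof}

\subsection{A removal lemma}

To exploit thinness we must find matchings in sparse random subfamilies. The following estimate would fail for $s=2$.

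\begin{lemma}\label{lem:janson}
Let $U,B_1,\dots,B_s$ be pairwise disjoint subsets of $[n]$, where the $B_j$ may be empty. Suppose the numbers $\ell_j=k-|B_j|$ are at least $n^{1/9}$ and have sum at most $|U|$, and let $m=\min_j\binom{|U|}{\ell_j}$. Consider the tuples $(A_1,\dots,A_s)$ of pairwise disjoint subsets of $U$ with $|A_j|=\ell_j$. If a proportion $\theta$ of them satisfy $A_j\cup B_j\in\mc D$ for all $j$, where $\mc D\subseteq\bnk$, then
\[
\pr(\mc D_\lam\text{ is $s$-free})\le\exp\left(-\frac{\theta\lam m}{4s^2}\right).
\]
\end{lemma}

\begin{proof}
Assume $\theta>0$ and put $\rho=\lam/s$. We may couple $\mc D_\lam$ so that it contains $s$ independent copies of $\mc D_\rho$. Let $Z$ count the tuples for which $A_j\cup B_j$ lies in the $j$th copy for every $j$. It is enough to bound $\pr(Z=0)$.

For non-empty $J\subseteq[s]$, let $W_J$ be the number of choices for $(A_j)_{j\in J}$. Put $W=W_{[s]}$ and $\ell=\min_j\ell_j$. When the sets are chosen one at a time, the first has at least $m$ choices. Each later one, unless it is the $s$th, has at least $2^\ell$ choices, since at least $\ell$ points must be left over. As $s\ge3$, there are at least $(|J|-1)/2$ sets of the latter kind, and so $W_J\ge m2^{\ell(|J|-1)/2}$. Since $\rho2^{\ell/2}\ge2s$,
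\[
\Sigma:=\sum_{J\ne\emptyset}\frac1{W_J\rho^{|J|}}\le\frac1{m\rho}\sum_{t\ge1}s^t(2s)^{-(t-1)}=\frac{2s}{m\rho}.
\]
We have $\ept Z=\theta W\rho^s$, and each tuple agrees on $J$ with $W/W_J$ tuples. Hence the sum $\overline\Delta$ of the joint probabilities over ordered pairs of dependent tuples, diagonal included, is at most $\theta W^2\rho^{2s}\Sigma$. Janson's inequality~\cite{JLR} gives
\[
\pr(Z=0)\le\exp\left(-\frac{(\ept Z)^2}{2\overline\Delta}\right)\le\exp\left(-\frac{\theta}{2\Sigma}\right)\le\exp\left(-\frac{\theta\lam m}{4s^2}\right).\qedhere
\]
\end{proof}

Taking $U=[n]$, we see that every thin family $\mc C$ satisfies
\begin{equation}\label{eq:few}
\mat(\mc C)\le8s^2\de\,\mat\left(\tbinom{[n]}k\right).
\end{equation}
For shifted families, applying the lemma with a short interval $U$ gives much more.

\begin{lemma}\label{lem:removal}
Every shifted thin family $\mc C$ contains a shifted $s$-free family $\mc G$ with $|\mc C\setminus\mc G|\lesssim n^{-5/4}N$.
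\end{lemma}

\begin{proof}
We first find an interval on which $\mc C$ is almost symmetric. Let $A$ be a uniformly random $k$-set, and put $d_i=\pr(i\in A\text{ and }A\in\mc C)$. Since $\mc C$ is shifted, $d_1\ge\dots\ge d_n$, and for a transposition $\tau=(i\,j)$ with $i<j$ we have
\begin{equation}\label{eq:transposition}
\pr(A\in\mc C,\ \tau A\notin\mc C)=d_i-d_j.
\end{equation}
Let $L$ and $R$ be the first and last $h=\lfloor n/3\rfloor$ points of $[n]$. The variable $|A\cap L|-|A\cap R|$ has mean zero and variance at most $k$, so
\[
h(d_h-d_{n-h+1})\le\ept\left[\mathbf 1_{A\in\mc C}\,(|A\cap L|-|A\cap R|)\right]\le\sqrt k.
\]
Let $u=\lfloor n^{1/8}\rfloor$. Between $h$ and $n-h+1$ there are at least $n/(4u)$ disjoint intervals of $u$ points. On one of them, say $U$, the numbers $d_i$ differ by at most $16un^{-3/2}$. Any permutation $\sigma$ of $U$ is a product of at most $u$ transpositions, so \eqref{eq:transposition} gives
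\begin{equation}\label{eq:shuffle}
\pr(A\in\mc C,\ \sigma A\notin\mc C)\le16n^{-5/4}.
\end{equation}

Partition $\bnk$ into \emph{fibres}, placing two sets in the same fibre if they agree outside $U$. Call a fibre \emph{typical} if its members have within $u^{2/3}$ of $u/r$ points in $U$. In particular they have at least $n^{1/9}$ points there. By Hoeffding's inequality, at most $2\exp(-2u^{1/3})N$ sets lie in atypical fibres. The sizes of any two typical fibres differ by a factor of at most $u^{2u^{2/3}}\le\de^{-1/2}$.

Call a fibre \emph{dense} if $\mc C$ contains at least a $(1-\frac1{2s})$-proportion of it. Averaging \eqref{eq:shuffle} over $\sigma$ shows that at most $32sn^{-5/4}N$ members of $\mc C$ lie in fibres that are not dense.

A \emph{group} is a set of $s$ dense typical fibres containing a matching with one member from each. Take a maximal collection of groups, no two of which share a fibre, and let $m_1,m_2,\dots$ be the sizes of their smallest fibres. By density and a union bound, Lemma~\ref{lem:janson} applies with $\theta\ge1/2$ to the part of $\mc C$ in each group. These parts are disjoint, so independence and thinness give
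\[
\exp(-2\de\lam N)\le\prod_i\exp\left(-\frac{\lam m_i}{8s^2}\right).
\]
Thus $\sum_im_i\le16s^2\de N$, and the chosen groups contain at most $16s^3\de^{1/2}N$ sets in total.

Delete from $\mc C$ the sets in fibres that are atypical, not dense, or in a chosen group. This removes $\lesssim n^{-5/4}N$ sets. As $k>u$, the members of a matching lie in distinct fibres, so maximality implies that the remaining family is $s$-free. Finally, shift this family until it is shifted. It stays inside $\mc C$, because $\mc C$ is shifted.
\end{proof}

\section{Stability}\label{sec:stability}

Let $\Ext$ be the set of extremal families if $n$ is not critical, and the set of all covers and cliques if $n$ is critical. Note that $|\Ext|\le2^n$, and that $\Ext$ contains cliques only if $n\le n_*+1$. Our aim is to show that every large thin family is very close to a member of $\Ext$.

We first record some estimates. On $sk+2s^2\le2sk$ points, a clique has density at most $(1-\frac1{2s})^{2s^2}\le e^{-s}$, while a cover has density at least $\frac1{2s}>e^{-s}$. Hence
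\begin{equation}\label{eq:nstar}
n_*<sk+2s^2.
\end{equation}
If $n\le n_*+1$, it follows that $\omega\ge\alpha(n_*)\ge\frac1{2s}\binom{n_*}k\ge\frac N{4s}$. Also $\binom{n-s}{k-1}\ge\frac1r(1-\frac1s)^{s-1}N$. Therefore
\begin{equation}\label{eq:sizes}
\binom{n-s}{k-1}\gtrsim N,\qquad\text{and}\qquad\binom{sk-2}{k}\ge\binom{sk-2}{k-1}\gtrsim N\quad\text{if }n\le n_*+1.
\end{equation}

\subsection{Tools}

We need two known stability theorems. The first is a special case of the stability version of the Kruskal--Katona theorem from~\cite{KL}.

\begin{theorem}[Keevash and Long]\label{thm:KL}
There is an absolute constant $\kappa>0$ such that the following holds for integers $x\ge2k$ and $0<\ep<1$. If a $k$-uniform family $\mc H$ has $|\mc H|=\binom xk$ and $|\partial\mc H|\le(1+\kappa\ep/x)\binom x{k-1}$, then $|\mc H\sd\binom Zk|\le\ep\binom xk$ for some $x$-subset $Z$ of the ground set.
\end{theorem}

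The second is the one-star case of the removal lemma of~\cite{DT}; see also~\cite[Lemma 3.1]{BDLST}.

\begin{theorem}[Das and Tran]\label{thm:DT}
There are absolute constants $\beta_0,K>0$ such that the following holds for $n\ge3k$ and $0\le\beta\le\beta_0$. If $\mc H\subseteq\bnk$ satisfies $\binom{n-1}{k-1}\le|\mc H|\le(1+\beta)\binom{n-1}{k-1}$ and has at most $\beta\binom{n-1}{k-1}\binom{n-k-1}{k-1}$ disjoint pairs, then $\mc H$ differs from some full star in at most $K\beta\binom{n-1}{k-1}$ sets.
\end{theorem}

We also use hypercontractivity on the middle layer. Let $h=\lfloor m/2\rfloor$, and give $\binom{[m]}h$ the uniform probability measure. Every real function $g$ on this layer has an orthogonal decomposition $g=\sum_jg_j$, where $g_j$ lies in the span of the products $\prod_{t=1}^j(x_{a_t}-x_{b_t})$ with $2j$ distinct indices, and $x_i$ indicates whether the set contains $i$. The logarithmic Sobolev inequality of Lee and Yau~\cite{LY}, in its hypercontractive form~\cite{DSC}, provides an absolute constant $q\in(1,2)$ such that
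\begin{equation}\label{eq:hyper}
\sum_j(4/5)^j\|g_j\|_2^2\le\|g\|_q^2.
\end{equation}
Put $\ga=2/q-1\in(0,1)$. The following is a standard type of consequence.

\begin{lemma}\label{lem:expansion}
Let $a\le2m/5$ and $b\le m/2$, and let $\mc B\subseteq\binom{[m]}b$ have density $\beta$. For $\theta>0$, the proportion of sets $A\in\binom{[m]}a$ such that $\mc B$ has density at least $\theta$ in $\binom{[m]\setminus A}b$ is at most $\theta^{-2}\beta^{1+\ga}$.
\end{lemma}

\begin{proof}
For an $h$-set $H$, let $g(H)$ be the density of $\mc B$ in $\binom Hb$. Then $0\le g\le1$ and $\ept g=\beta$, so $\|g\|_q^2\le\beta^{1+\ga}$. Let $\Phi g(A)$ be the average of $g$ over the $h$-sets disjoint from $A$. This is the density of $\mc B$ in $\binom{[m]\setminus A}b$.

Write $(y)_j$ for the falling factorial. The operator $\Phi$ multiplies each of the above products of degree $j$ by $(-1)^j(h)_j/(m-a)_j$, and its adjoint multiplies it by $(-1)^j(a)_j/(m-h)_j$. For $j>a$ the product vanishes on $a$-sets. So $\Phi^*\Phi$ acts on $g_j$ by a scalar in $[0,(4/5)^j]$, and \eqref{eq:hyper} gives $\|\Phi g\|_2^2\le\beta^{1+\ga}$. Now apply Markov's inequality.
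\end{proof}

\subsection{Shifted families}

We isolate the weak form of stability that we need.

\begin{defn}\label{def:stable}
The triple $(n,k,s)$ is \emph{stable} if every shifted $s$-free family $\mc G\subseteq\bnk$ with $|\mc G|\ge M-n^{-6/5}N$ satisfies $|\mc G\sd\mc E|\le n^{-1/7}N$ for some $\mc E\in\Ext$.
\end{defn}

The idea of deriving stability from an exact theorem through isoperimetry is due to Ellis, Keller and Lifshitz~\cite{EKL}. The shadow inclusion in Case 1 below also appears in~\cite[Lemma 4]{EMC}.

\begin{prop}\label{prop:stable}
If $n$ is not critical, then $(n,k,s)$ is stable.
\end{prop}

\begin{proof}
Let $D=n^{-6/5}N$, let $\mc G$ be shifted and $s$-free with $|\mc G|\ge M-D$, and let $\mc H=\bnk\setminus\mc G$. It suffices to find $\mc E\in\Ext$ with $|\mc G\sd\mc E|\lesssim nD$.

\smallskip
\noindent\textbf{Case 1:} $n\ge n_*+2$. Put $x=n-s$, $\mc H_0=\mc H\cap\binom{[n-1]}k$ and $\mc H_1=\{H\setminus\{n\}:n\in H\in\mc H\}$. Covers are still extremal on $n-1$ points, so Theorem~\ref{thm:emc} gives $|\mc H_0|\ge\binom xk$. Since $|\mc H|\le\binom{x+1}k+D$, we obtain $|\mc H_1|\le\binom x{k-1}+D$. Moreover $\partial\mc H_0\subseteq\mc H_1$, as $\mc G$ is shifted.

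By \eqref{eq:sizes}, Theorem~\ref{thm:KL} applies to any $\binom xk$ members of $\mc H_0$, with some $\ep\lesssim nD/N$. We obtain an $x$-set $Z\subseteq[n-1]$ such that $\mc H_0$ has density at least $1-\ep$ in $\binom Zk$. By double counting, $\mc H_1$ has density at least $1-\ep$ in $\binom Z{k-1}$. Thus at most $\ep N$ members of $\mc G$ lie outside the cover $\mc E$ defined by $[n-1]\setminus Z$, and $|\mc G\sd\mc E|\le2\ep N+D$.

\smallskip
\noindent\textbf{Case 2:} $n<n_*$. For $sk-1\le m\le n$, let $\mc G_m=\mc G\cap\binom{[m]}k$ and $D_m=\omega-|\mc G_m|$. Fix $m\ge sk$, and extend $\mc G_m$ to a family on $[n_*]$ by adding all sets $(G\setminus\{m\})+y$ with $m\in G\in\mc G_m$ and $m<y\le n_*$.

This extension is $s$-free. Indeed, a matching of size $s$ that uses $t$ new sets leaves at least $t$ points of $[m]$ uncovered. Substituting these for its points outside $[m]$ would, by shiftedness, give a matching of size $s$ in $\mc G_m$.

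The degree of $m$ in $\mc G_m$ is $D_{m-1}-D_m$, so Theorem~\ref{thm:emc} on $n_*$ points gives $(n_*-m)(D_{m-1}-D_m)\le D_m$. Consequently,
\[
0\le D_{sk-1}\le D_n\prod_{m=sk}^n\frac{n_*-m+1}{n_*-m}\le2s^2D,
\]
by \eqref{eq:nstar}. As $|\mc G|\le\omega$, the clique $\mc E=\binom{[sk-1]}k$ satisfies $|\mc G\sd\mc E|\le4s^2D$.

\smallskip
\noindent\textbf{Case 3:} $n=sk$. Partition $[n]$ uniformly at random into $k$-sets, and let $\zeta$ be the number of parts in $\mc H$. Then $\zeta\ge1$, so $|\mc H|\ge N/s=\binom{n-1}{k-1}$. Also $|\mc H|\le N/s+D$, whence $\ept[\zeta(\zeta-1)]\le s\,\ept[\zeta-1]\le s^2D/N$. So $\mc H$ contains at most a $(2D/N)$-proportion of all disjoint pairs. By Theorem~\ref{thm:DT}, it differs from a star in $\lesssim D$ sets. The complement of this star is the required clique.
\end{proof}

\subsection{Families close to a cover or a clique}

Let $\mc E\in\Ext$ and $A\in\bnk\setminus\mc E$. A \emph{completion} of $A$ is a matching of size $s-1$ in $\mc E$ whose members are disjoint from $A$. Put
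\[
Q=\frac{(n-k-s+1)!}{(k-1)!^{s-1}(n-sk)!}\ \text{ for a cover},\qquad Q=\frac{((s-1)k)!}{k!^{s-1}(s-1)!}\ \text{ for a clique}.
\]
Each $A\notin\mc E$ has at least $Q$ completions. Equality always holds for a cover, and it holds for a clique when $A$ has exactly one point outside its vertex set. Using \eqref{eq:nstar} in the case of a clique, we have
\[
\mat\left(\tbinom{[n]}k\right)=\frac{N\,(n-k)!}{k!^{s-1}(n-sk)!\,s!}\le n^{2s^2}NQ.
\]
Together with \eqref{eq:few}, this shows that every thin family $\mc C$ satisfies
\begin{equation}\label{eq:fewQ}
\mat(\mc C)\le\de^{1/2}NQ.
\end{equation}

Say that $A\notin\mc E$ is \emph{blocked} by $\mc B\subseteq\mc E$ if at least half of its completions contain a member of $\mc B$.

\begin{lemma}\label{lem:blocked}
Let $\mc E\in\Ext$. The number of sets blocked by $\mc B\subseteq\mc E$ is $\lesssim|\mc B|(|\mc B|/N)^\ga$.
\end{lemma}

\begin{proof}
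Suppose $\mc E$ is the cover defined by $X$, and let $V=[n]\setminus X$. A uniformly random completion of $A\subseteq V$ consists of sets $B_x+x$ for $x\in X$, where each $B_x$ is uniform in $\binom{V\setminus A}{k-1}$. If $A$ is blocked, then one of the $s-1$ families $\{B\in\binom V{k-1}:B+x\in\mc B\}$ has density at least $\frac1{2s}$ in $\binom{V\setminus A}{k-1}$. By \eqref{eq:sizes}, each of them has density $\lesssim|\mc B|/N$ in $\binom V{k-1}$, so the bound follows from Lemma~\ref{lem:expansion}.

Suppose instead that $\mc E=\binom Yk$. If $A$ is blocked, then $\mc B$ has density at least $\frac1{2s}$ in $\binom{Y\setminus A}k$. For each fixed value of $A\setminus Y$, Lemma~\ref{lem:expansion} and \eqref{eq:sizes} show that this happens for a proportion $\lesssim(|\mc B|/N)^{1+\ga}$ of the choices of $A\cap Y$.
\end{proof}

As a result, a rough approximation to a large thin family is automatically a very good one.

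\begin{lemma}\label{lem:correct}
Let $\mc C$ be thin with $|\mc C|\ge M-\de^{1/4}N$. If $|\mc C\sd\mc E|\le n^{-1/8}N$ for some $\mc E\in\Ext$, then $|\mc C\sd\mc E|\le4\de^{1/4}N$.
\end{lemma}

\begin{proof}
Let $\mc A=\mc C\setminus\mc E$ and $\mc B=\mc E\setminus\mc C$, so that $|\mc B|\le|\mc A|+\de^{1/4}N$. Since $|\mc B|\le n^{-1/8}N$, Lemma~\ref{lem:blocked} shows that at most $|\mc B|/2$ sets are blocked by $\mc B$. Each unblocked member of $\mc A$ lies in at least $Q/2$ matchings of size $s$ in $\mc C$ that contain no other member of $\mc A$. By \eqref{eq:fewQ}, $|\mc A|\le|\mc B|/2+2\de^{1/2}N$. The two inequalities give $|\mc A|+|\mc B|\le3\de^{1/4}N+8\de^{1/2}N$.
\end{proof}

\subsection{Undoing the shifts}

An $s$-free family that shifts to a cover or a clique is itself one; see~\cite[Lemma 3]{EMC}. We need a robust version, in which expansion of the Kneser graph takes the place of connectivity.

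\begin{lemma}\label{lem:unshift}
Let $\mc C$ be thin, let $\mc E\in\Ext$, and put $D=|S_{ij}(\mc C)\sd\mc E|$. Then $|\mc C\sd\mc E'|\lesssim D+\de^{1/2}N$ for some $\mc E'\in\Ext$.
\end{lemma}

\begin{proof}
Let $\tau=(i\,j)$. The families $\mc C$ and $S_{ij}(\mc C)$ have equally many members in each orbit of $\tau$. So if $\tau\mc E=\mc E$, then $|\mc C\sd\mc E|=D$.

Otherwise, write $\{i,j\}=\{v,w\}$, where $v$ lies in the set defining $\mc E$ and $w$ does not. Let $R=[n]\setminus(X+w)$ if $\mc E$ is the cover defined by $X$, and $R=Y\setminus\{v\}$ if $\mc E=\binom Yk$. Put $\mc P=\binom R{k-1}$, and note that $|\mc P|\gtrsim N$ by \eqref{eq:sizes}. The orbits split by $\mc E$ are exactly the pairs $\{B+v,B+w\}$ with $B\in\mc P$.

Let $\mc P_v$ consist of those $B\in\mc P$ with $B+v\in\mc C$ and $B+w\notin\mc C$, and define $\mc P_w$ symmetrically. Comparing orbit by orbit, we find
\begin{equation}\label{eq:orbits}
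|\mc P\setminus(\mc P_v\cup\mc P_w)|\le D,\qquad|\mc C\sd\mc E|\le D+2|\mc P_w|,\qquad|\mc C\sd\tau\mc E|\le D+2|\mc P_v|.
\end{equation}
It therefore suffices to bound $y=\min\{|\mc P_v|,|\mc P_w|\}/|\mc P|$, which is at most $1/2$.

Choose $B\in\mc P$ uniformly, and then choose one of the $Q$ completions of $B+w$ uniformly. This produces each of $|\mc P|Q$ distinct matchings with equal probability. The completion has a unique member $B'+v$ containing $v$, and $(B,B')$ is a uniformly random ordered pair of disjoint sets in $\mc P$.

The non-trivial normalised eigenvalues of the Kneser graph on $\mc P$ have absolute value at most $(k-1)/(|R|-k+1)\le1/2$, since $|R|\ge s(k-1)$. Thus a random directed edge leaves any given set of density $y$ with probability at least $y(1-y)/2\ge y/4$. By symmetry and \eqref{eq:orbits},
\[
\pr(B\in\mc P_w,\ B'\in\mc P_v)\ge y/4-D/|\mc P|.
\]

The other $s-2$ members of the completion avoid $v$ and $w$, so they lie in $\mc C$ if and only if they lie in $S_{ij}(\mc C)$. For a cover, each is uniform in $\{B''+x:B''\in\mc P\}$ for some $x\in X\setminus\{v\}$. For a clique, when they are listed in random order, each is uniform in $\binom Rk$. By \eqref{eq:sizes}, the probability that one of them is missing from $\mc C$ is $\lesssim D/N$.

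On the other hand, by \eqref{eq:fewQ} the whole matching lies in $\mc C$ with probability at most $\de^{1/2}N/|\mc P|$. Hence $y\lesssim D/N+\de^{1/2}$, and \eqref{eq:orbits} completes the proof.
\end{proof}

We can now describe all large containers.

\begin{prop}\label{prop:structure}
Suppose $(n,k,s)$ is stable. Then every thin family $\mc C$ with $|\mc C|\ge M-\de^{1/4}N$ satisfies $|\mc C\sd\mc E|\le4\de^{1/4}N$ for some $\mc E\in\Ext$.
\end{prop}

\begin{proof}
Take a sequence $\mc C=\mc C^0,\mc C^1,\dots,\mc C^t$ of successive shifts ending in a shifted family. These families have the same size, and are all thin by Lemma~\ref{lem:shift}. We prove the conclusion for each of them by downward induction.

By Lemma~\ref{lem:removal}, $\mc C^t$ contains a shifted $s$-free family $\mc G$ with $|\mc C^t\setminus\mc G|\le\frac12n^{-6/5}N$, and hence with $|\mc G|\ge M-n^{-6/5}N$. Stability puts $\mc C^t$ within distance $n^{-1/8}N$ of a member of $\Ext$, and Lemma~\ref{lem:correct} reduces this to $4\de^{1/4}N$.

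If the conclusion holds for $\mc C^{a+1}$, then Lemma~\ref{lem:unshift} puts $\mc C^a$ within distance $\lesssim\de^{1/4}N$ of a member of $\Ext$. This is less than $n^{-1/8}N$, so Lemma~\ref{lem:correct} restores the bound $4\de^{1/4}N$.
\end{proof}

\section{Typical structure}\label{sec:typical}

The following statement applies to every stable triple, whether or not $n$ is critical.

\begin{theorem}\label{thm:technical}
Suppose $(n,k,s)$ is stable and $\exp(-n^{1/11})\le p\le1/2$. Then
\begin{enumerate}
\item[(a)] the probability that $\mc H_p$ is $s$-free but lies in no member of $\Ext$ is $o\left((1-p)^{N-M}\right)$, and
\item[(b)] with probability $1-o(1)$, every largest $s$-free subfamily of $\mc H_p$ lies in a member of $\Ext$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $(\mc E,\mc A)$ a \emph{perturbation} if $\mc E\in\Ext$, $\mc A\subseteq\bnk\setminus\mc E$ and $1\le|\mc A|\le4\de^{1/4}N$. Since $|\Ext|$ and $N$ are at most $2^n$,
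\begin{equation}\label{eq:sum}
\sum_{(\mc E,\mc A)}\exp(-n^2|\mc A|/8)=o(1),
\end{equation}
where the sum is over all perturbations.

\begin{claim}\label{clm:packing}
For each perturbation $(\mc E,\mc A)$ there are at least $n^2|\mc A|/p^{s-1}$ completions of members of $\mc A$, no two of which have a member in common.
\end{claim}

\begin{proof}
Take a maximal collection of such completions with no common members, and let $L$ be its size. The $(s-1)L$ sets that it uses block every member of $\mc A$, so $|\mc A|\lesssim L(L/N)^\ga$ by Lemma~\ref{lem:blocked}. If $L<\de^{-\ga/10}|\mc A|$, then $L/N\le4\de^{3/20}$, and we get $|\mc A|\lesssim\de^{\ga/20}|\mc A|$, which is impossible. Hence
\[
p^{s-1}L\ge\exp\left(\ga n^{1/10}/10-n^{c_0+1/11}\right)|\mc A|\ge n^2|\mc A|.\qedhere
\]
\end{proof}

Fix such a collection for each perturbation, and let $Z(\mc E,\mc A)$ be the number of its completions that are contained in $\mc H_p$. This is a binomial variable with mean at least $n^2|\mc A|$, and it depends only on $\mc H_p\cap\mc E$. By Chernoff's inequality,
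\begin{equation}\label{eq:chernoff}
\pr\left(Z(\mc E,\mc A)\le|\mc A|\right)\le\exp(-n^2|\mc A|/8).
\end{equation}

Take the containers from Lemma~\ref{lem:containers}, and call one \emph{large} if it has at least $M-\de^{1/4}N$ members. If a family $\mc F$ lies in a large container but in no member of $\Ext$, then Proposition~\ref{prop:structure} shows that $(\mc E,\mc F\setminus\mc E)$ is a perturbation for some $\mc E\in\Ext$.

\smallskip
(a) The probability that $\mc H_p$ lies in a container that is not large is at most
\[
\exp(\de^{3/4}N)(1-p)^{N-M}\exp(-p\de^{1/4}N)=o\left((1-p)^{N-M}\right).
\]
Next, fix a perturbation $(\mc E,\mc A)$. Since $p\le1/2$ and $|\mc E|\le M$, the event $\mc H_p\setminus\mc E=\mc A$ has probability at most $(1-p)^{N-M}$. On this event, $\mc H_p$ can be $s$-free only if the independent event $Z(\mc E,\mc A)=0$ occurs. Summing over perturbations with \eqref{eq:chernoff} and \eqref{eq:sum} proves (a).

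\smallskip
(b) By Hoeffding's inequality, for any fixed family $\mc C$ the size of $\mc H_p\cap\mc C$ is within $\de^{1/3}N$ of $p|\mc C|$, except with probability $2\exp(-2\de^{2/3}N)$. So with probability $1-o(1)$ this holds for all containers and all members of $\Ext$. By \eqref{eq:chernoff} and \eqref{eq:sum}, we may also assume that $Z(\mc E,\mc A)>|\mc A|$ for every perturbation.

Let $\mc F$ be a largest $s$-free subfamily of $\mc H_p$. Then $|\mc F|\ge pM-\de^{1/3}N$. Its container therefore has at least $M-2\de^{1/3}N/p$ members, and so is large. If $\mc F$ lies in no member of $\Ext$, we obtain a perturbation $(\mc E,\mc A)$ with $\mc A=\mc F\setminus\mc E$. Each completion counted by $Z(\mc E,\mc A)$ has a member outside $\mc F$, so $\mc F$ misses more than $|\mc A|$ members of $\mc H_p\cap\mc E$. Then $\mc H_p\cap\mc E$ is a larger $s$-free family, a contradiction.
\end{proof}

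Our two main theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Proposition~\ref{prop:stable}, Theorem~\ref{thm:technical} applies, and $\Ext$ consists of the $T$ extremal families. This gives (b).

For (a), each $\mc E\in\Ext$ contains $\mc H_p$ with probability $(1-p)^{N-M}$. For distinct $\mc E,\mc E'\in\Ext$, the size of $\mc E\setminus\mc E'$ is at least $\binom{n-s}{k-1}$ for covers and at least $\binom{sk-2}{k-1}$ for cliques. By \eqref{eq:sizes}, this is at least $N/n$. Since $T^2\exp(-pN/n)=o(1)$, the Bonferroni inequalities show that $\mc H_p$ lies in some extremal family with probability $(T+o(1))(1-p)^{N-M}$. Theorem~\ref{thm:technical}(a) accounts for all other $s$-free families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=c_0/2$. If $n\ge2sk+38s^4$, then $n\ge n_*+2$ by Frankl's theorem~\cite{Frankl}, and the count is given by Theorem~\ref{thm:old}. Since $T^22^{-\binom{n-s}{k-1}}=o(1)$, the Bonferroni inequalities show that $(T+o(1))2^M$ of these families lie in covers.

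Otherwise $n\le3sk$ for large $n$, so $k\ge n^{1-c_0}$ and our standing assumptions hold. For non-critical $n$, apply Theorems~\ref{thm:random}(a) and~\ref{thm:technical}(a) with $p=1/2$. For critical $n$, Lemmas~\ref{lem:shift} and~\ref{lem:removal} together with Theorem~\ref{thm:emc} show that every container has at most $M+n^{-6/5}N$ members. The number of $s$-free families thus lies between $2^M$ and $\exp(\de^{3/4}N)\,2^{M+n^{-6/5}N}$. As $M\ge N/r$, it is $2^{(1+o(1))M}$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The critical values}
Proposition~\ref{prop:stable} deletes a point when covers are extremal and adds points when cliques are. At $n_*+1$ and $n_*$, respectively, this crosses the transition, and the argument breaks down. By Theorem~\ref{thm:technical}, verifying Definition~\ref{def:stable} at these values would show that almost all $s$-free families lie in a cover or a clique there too. Ling~\cite{Ling} announces a uniform linear stability theorem for $s\ge3$, which we expect to supply this. We have not checked that it does, and nothing above relies on it.

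\subsection{Larger matchings and sparser hypergraphs}
The restriction $s\le n^c$ arises because our estimates lose powers of $s$, which must be absorbed by the gap between the error $n^{-5/4}$ in Lemma~\ref{lem:removal} and the scale $1/n$ at which Theorem~\ref{thm:KL} applies. We expect Theorem~\ref{thm:main} to hold without it. The lower bound on $p$ in Theorem~\ref{thm:random} comes from the length of the interval $U$, and is surely not optimal. It would be interesting to find the threshold for part (b) when $n$ is close to $sk$.

\begin{thebibliography}{99}

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, Intersecting families of discrete structures are typically trivial, \emph{J. Combin. Theory Ser. A} 132 (2015).

\bibitem{BDLST} J. Balogh, S. Das, H. Liu, M. Sharifzadeh and T. Tran, Structure and supersaturation for intersecting families, \emph{Electron. J. Combin.} 26 (2019); arXiv:1802.08018.

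\bibitem{BGLW} J. Balogh, R. I. Garcia, L. Li and A. Z. Wagner, Intersecting families of sets are typically trivial, \emph{J. Combin. Theory Ser. B} 164 (2024).

\bibitem{CS} M. Campos and W. Samotij, Towards an optimal hypergraph container lemma, arXiv preprint (2024).

\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

\bibitem{DT} S. Das and T. Tran, Removal and stability for Erd\H{o}s--Ko--Rado, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996).

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry, \emph{J. Eur. Math. Soc.} 21 (2019).

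\bibitem{Erdos} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965).

\bibitem{Frankl} P. Frankl, Improved bounds for Erd\H{o}s' Matching Conjecture, \emph{J. Combin. Theory Ser. A} 120 (2013).

\bibitem{FK} P. Frankl and A. Kupavskii, Counting intersecting and pairs of cross-intersecting families, \emph{Combin. Probab. Comput.} 27 (2018).

\bibitem{EMC} E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov, N. Terekhov and A. Tian, The Erd\H{o}s matching conjecture for large $n$, arXiv:2612.23446.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KL} P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, \emph{J. Combin. Theory Ser. B} 145 (2020).

\bibitem{LY} T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} 26 (1998).

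\bibitem{Li} L. Li, Typical intersecting families at $n=2k+1$ and $n=2k+2$, arXiv:2610.02119.

\bibitem{Ling} Z. Ling, On the Erd\H{o}s matching conjecture and its rainbow version, arXiv:2612.27190.

\bibitem{Russell} P. A. Russell, Compressions and probably intersecting families, \emph{Combin. Probab. Comput.} 21 (2012).

\bibitem{Yang} J. Yang, Intersecting families of sets are usually trivial for $n\ge2k+3$, arXiv:2608.00861.

\bibitem{Zhao} Y. Zhao, The number of independent sets in a regular graph, \emph{Combin. Probab. Comput.} 19 (2010).

\end{thebibliography}

\end{document}
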